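\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{Asymptotic profile of a finite population under selection and mutation: Gauss convolved with Cauchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider an asexual population of $N$ individuals with a continuous trait, subject to stabilizing selection, genetic drift, and mutations of small probability $\eps$ whose law may depend on the parent. No relation between $N$ and $\eps$ is assumed. We prove that, beyond the time scale $\min(\eps^{-2},\sqrt N/\eps)$, the trait of a random individual follows the convolution of a Gaussian law of variance $1/(2N)$ with a Cauchy law of width proportional to $\eps$. The population itself is Cauchy distributed if $N\eps^2\gg1$ and monomorphic if $N\eps^2\ll1$. In between it has a universal random limit, whose allele frequencies are the excursion lengths of a Brownian bridge with prescribed local time. The main step is an error bound for the house-of-cards approximation that is uniform in the population size.
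\end{abstract}

\maketitle

\section{Introduction}

\subsection{Selection-mutation-drift models}

The distribution of a heritable trait determines how fast a population responds to selection, and whether it contains individuals able to rescue it when the environment changes \cite{Martin}. For an asexual population near a fitness optimum there are two classical candidates for this distribution. Frequent mutations of small effect lead to a Gaussian law \cite{Kimura65}. Rare mutations lead to the \emph{house-of-cards} approximation \cite{Kingman,Turelli}, in which the trait of a mutant is independent of that of its parent, and to a Cauchy law \cite{BB,CCDR13}. Calsina, Cuadrado, Desvillettes and Raoul \cite{CCDR} found both in a single equation. With mutation probability $\eps$, their density is Gaussian for $1\ll t\ll\eps^{-2/3}$ and Cauchy for $t\gg\eps^{-4}$. Their population is infinite and their mutations are parent-independent. They leave the effect of a finite population size for further work.

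This effect need not be small. The Cauchy peak has width of order $\eps$, so fitness differences inside it are of order $\eps^2$. Genetic drift competes with them unless the number $N$ of individuals is much larger than $\eps^{-2}$.

Much of what is known for finite $N$ rests on approximations. Lande \cite{Lande} described the Gaussian fluctuations of the mean trait, and B\"urger, Wagner and Stettinger \cite{BWS} proposed a stochastic house-of-cards formula for the variance. Kimura \cite{Kimura79} observed that a continuum of nearly neutral mutations can make diversity depend on $\eps\sqrt N$, rather than on $\eps N$ as in Ewens' neutral formula \cite{Ewens}. Sampling formulae under purifying selection are studied in \cite{Desai}.

On the rigorous side, the equilibrium is explicit when mutations are parent-independent \cite{LW,BLZ}. Its limit as $N\to\infty$ is obtained in \cite{BLZ} when selection and mutation are of the same order, and it is deterministic unless both are $O(1/N)$. Uniform in time convergence to the deterministic model, for fixed mutation and selection, is proved in \cite{CC}. Error bounds for parent-independent approximations are proved in \cite{GR} in the neutral case. These results do not cover a population that concentrates at the optimum on the same scale as drift acts.

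\medskip

We work with a Moran model. There are $N\ge2$ individuals, with traits $\bx=(x_1,\dots,x_N)$ in a bounded open interval $I$ containing $0$. An individual of trait $x$ dies at rate
\[\omega(x):=1+V(x),\]
and is replaced by an offspring of one of the $N-1$ others, chosen uniformly. With probability $1-\eps$ the offspring has the trait $x'$ of its parent. With probability $\eps\in(0,1)$ its trait is drawn from a probability density $m(x',\cdot)$ on $I$. The process $\bX_t$ thus has generator
\begin{equation}\label{model}
\cL G(\bx)=\sum_{i=1}^N\frac{\omega(x_i)}{N-1}\sum_{j\ne i}\int_I\big[G(\bx^{i\to y})-G(\bx)\big]\big((1-\eps)\delta_{x_j}(dy)+\eps\, m(x_j,y)\,dy\big),
\end{equation}
where $\bx^{i\to y}$ is $\bx$ with $x_i$ replaced by $y$. The measurable functions $V$ and $m$ are fixed, and for some $C>0$ they satisfy
\begin{equation}\label{hyp}
C^{-1}x^2\le V(x)\le Cx^2,\qquad \lim_{x\to0}\frac{V(x)}{x^2}=1,\qquad C^{-1}\le m\le C,\qquad |m(x,y)-m(0,y)|\le C|x|.
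\end{equation}
We write $\gamma:=m(0,\cdot)$ and assume that $\gamma$ is continuous at $0$. An \emph{allele} is a trait value present in the population.

For $V(x)=x^2$ and $m(x,\cdot)=\gamma$, this is a finite population counterpart of the equation of \cite{CCDR}, with density regulation acting on births instead of deaths. For general $m$ no formula for the equilibrium is available.

The rest of this section presents the results, informally and then precisely. Section~\ref{sec2} compares \eqref{model} with its house-of-cards approximation, and Section~\ref{sec3} computes the limit profiles.

\subsection{Asymptotic study of the model}

Set
\[\nu:=\pi\gamma(0)\eps,\qquad s:=\eps+N^{-1/2},\qquad T:=\frac1{\eps s}.\]
The population will have width of order $s$, and it will relax on the time scale $T\asymp\min(\eps^{-2},\sqrt N/\eps)$. For $t\gg T$, the trait of a random individual has approximately the density
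\begin{equation}\label{voigt}
\Phi_{N,\eps}(x):=\int_\R\sqrt{\frac N\pi}\,e^{-N(x-y)^2}\,\frac{\eps\gamma(0)}{\gamma(0)^2\pi^2\eps^2+y^2}\,dy .
\end{equation}
Such a convolution is known in spectroscopy as a \emph{Voigt profile}. Its second factor is the large time profile of \cite{CCDR}. Its first factor is their short time Gaussian, stopped at $t=N$.

Formula \eqref{voigt} is an average over realizations. A single population shows one of three behaviours.
\begin{itemize}
\item \emph{Small populations, $N\eps^2\ll1$: Gaussian profile.} Nearly all individuals share one trait, and this trait is a Gaussian random variable. This holds even if the number $N\eps$ of mutants per generation is large.
\item \emph{Large populations, $N\eps^2\gg1$: Cauchy profile.} The deterministic prediction is valid, as soon as $t\gg\eps^{-2}$.
\item \emph{Critical populations, $N\eps^2\approx1$: Brownian profile.} Infinitely many alleles have macroscopic random frequencies, and an allele of frequency $P$ has a Gaussian trait of variance $1/(2NP)$.
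\end{itemize}
In all three cases the mutation kernel enters only through the number $m(0,0)$.

The main difficulty is to remove the dependence of mutations on the parent. Parents lie at distance about $s$ from the optimum. Replacing $m$ by $\gamma$ therefore introduces errors at rate $\eps s$ per individual, and these can persist for a time $T$. Since $\eps sT=1$, this count yields no approximation at all. We gain a power of $s$ from an exact identity (Lemma~\ref{lem:comm}). It shows that a mutant far from the optimum, which is the typical mutant, has almost no effect on average.

\subsection{Rigorous statements}

We first describe the reference law. Let $L$ be the generator \eqref{model} with $m(x,\cdot)$ replaced by $\gamma$, and let
\begin{equation}\label{Pi}
M:=\frac{N-1}{1-\eps},\qquad\theta:=\eps M,\qquad
\Pi(d\bx):=\frac1Z\prod_{i=1}^N\frac{\big(\theta\gamma+\sum_{j<i}\delta_{x_j}\big)(dx_i)}{\omega(x_i)},
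\end{equation}
where $Z$ makes $\Pi$ a probability measure. The product of the numerators is symmetric in $\bx$, being proportional to the law of a P\'olya urn \cite{BM}. It follows that $\Pi$ is reversible for $L$, as in \cite{LW,BLZ}.

Let $\Pi^n$ be the law of $(x_1,\dots,x_n)$ under $\Pi$. Let $\mu^n_t$ be the law of the traits of $n$ individuals sampled without replacement from $\bX_t$. We write $\|\mu-\mu'\|:=\sup_A|\mu(A)-\mu'(A)|$.

\begin{theorem}\label{thm1}
There are $c,C>0$, depending only on $I$, $V$ and $m$, such that for all $N\ge2$, $\eps\in(0,1)$, $1\le n\le N$, $t\ge0$ and every initial population,
\[\|\mu^n_t-\Pi^n\|\le Cn\big(s^{1/20}+e^{-ct/T}\big).\]
If $m$ does not depend on its first variable, the term $s^{1/20}$ can be removed.
\end{theorem}

\begin{corollary}\label{cor1}
The process \eqref{model} has a unique stationary law. A sample of size $n$ from it has a law within $Cns^{1/20}$ of $\Pi^n$.
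\end{corollary}

To describe the critical limit, let $\xi_1,\xi_1',\xi_2,\xi_2',\dots$ be independent standard Gaussian variables. For $\ell\in(0,\infty)$ define $P_1,P_2,\dots$ and a random probability measure $\Xi_\ell$ by
\begin{equation}\label{defP}
1-P_1-\dots-P_j=\frac{\ell^2}{\ell^2+\xi_1^2+\dots+\xi_j^2},\qquad \Xi_\ell:=\sum_{j\ge1}P_j\,\delta_{\xi_j'/\sqrt{P_j}}.
\end{equation}
The $P_j$ are distributed as the excursion lengths, in size-biased order, of a Brownian bridge conditioned to have local time $\ell$ at zero \cite{AP,Pitman}. We shall only use \eqref{defP}.

\begin{theorem}\label{thm2}
Let $N\to\infty$, $\eps\to0$ and $t/T\to\infty$, with arbitrary initial populations. Then
\[\|\mu^1_t-\Phi_{N,\eps}(x)\,dx\|\to0 .\]
Suppose in addition that $\nu\sqrt{2N}\to\ell\in[0,\infty]$, and let $X_1,\dots,X_N$ be the traits at time $t$.
\begin{itemize}
\item[(i)] If $\ell=0$, the frequency of the most common allele tends to $1$ in probability. Its trait, multiplied by $\sqrt{2N}$, converges in law to a standard Gaussian.
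\item[(ii)] If $0<\ell<\infty$, the ranked allele frequencies (in $\ell^1$) and the measure $\frac1N\sum_i\delta_{\sqrt{2N}X_i}$ (in the weak topology) converge jointly in law to the ranked $P_j$ and $\Xi_\ell$.
\item[(iii)] If $\ell=\infty$, the measure $\frac1N\sum_i\delta_{X_i/\nu}$ converges weakly, in probability, to $dx/(\pi(1+x^2))$.
\end{itemize}
\end{theorem}

The next formula takes the place of Ewens' sampling formula under stabilizing selection. Its right-hand side is the Brownian partition formula of \cite{Pitman}.

\begin{corollary}\label{cor2}
In case (ii), sample $n$ individuals and group them by allele. The probability of obtaining a given partition of $\{1,\dots,n\}$, with blocks of sizes $n_1,\dots,n_r$, tends to
\[\Big(\frac{\ell}{\sqrt{2\pi}}\Big)^{r}\,\frac{\prod_{j=1}^r\Gamma(n_j-\frac12)}{\Gamma(n-\frac r2)}\int_0^1\frac{\alpha^{n-r/2-1}}{(1-\alpha)^{3/2}}\exp\Big(-\frac{\ell^2\alpha}{2(1-\alpha)}\Big)\,d\alpha .\]
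Two individuals carry different alleles with limiting probability $\ell\,e^{\ell^2/2}\int_\ell^\infty e^{-z^2/2}\,dz$.
\end{corollary}

The time scale $T$ cannot be shortened, whatever the relative size of $N$ and $\eps$.

\begin{proposition}\label{prop:sharp}
Let $m(x,\cdot)=\gamma$, and let all initial traits be $0$. There is $c>0$ such that $\|\mu_t^1-\Pi^1\|\ge c$ whenever $s\le c$ and $t\le cT$.
\end{proposition}

\begin{remark}
The two factors of \eqref{voigt} can be seen in $\Xi_\ell$. Given the $P_j$, the barycentre $\bar\xi:=\sum_j\sqrt{P_j}\,\xi_j'$ is a standard Gaussian. It is uncorrelated with, hence independent of, the centred positions $\xi_j'/\sqrt{P_j}-\bar\xi$, which have variances $1/P_j-1$. Since $1/P_1-1=\ell^2/\xi_1^2$, the centred position of a random individual is exactly Cauchy with width $\ell$. In the original units this width is $\nu$. So in the limit, drift translates the population and breaks it into clones, but leaves its mean centred profile unchanged.
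\end{remark}

\begin{remark}
The exponent $1/20$ has not been optimized. The results concern a one-dimensional trait and selection that does not depend on frequencies.
\end{remark}

\section{Proof of Theorem~\ref{thm1} and of Corollary~\ref{cor1}}\label{sec2}

From now on $c$ and $C$ denote positive constants that depend only on $I$, $V$, $m$ and may change from line to line. By \eqref{hyp}, for $v$ in any bounded range the set $\{V\le v\}$ has Lebesgue measure between $c\sqrt v$ and $C\sqrt v$.

We write $\bx_{-i}$ for $\bx$ without its $i$th entry, and $m_{-i}:=\frac1{N-1}\sum_{j\ne i}m(x_j,\cdot)$. For a list of traits $\bw$, let $\overline V(\bw)$ and $\overline h(\bw)$ be the averages of $V$ and of $h:=\sqrt V$ over $\bw$, and let
\[\rho(\bw):=1+\overline h(\bw)/s .\]
Then $\overline V+s\le Cs\rho$ and $\rho\le C/s$. At least half of the entries of $\bw$ satisfy $V\le4s^2\rho(\bw)^2$. We also use repeatedly that $1/N\le s^2$.

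The comparison of $\cL$ with $L$ follows the generator approach to Stein's method, used for neutral models in \cite{GR}. It needs the following a priori estimate, whose proof is given in Subsection~\ref{sec:apriori}.

\begin{lemma}\label{lem:apriori}
For each $\kappa\in(0,1)$ there are $C_\kappa\ge1$ and $s_\kappa>0$ such that, if $s\le s_\kappa$ and $t\ge C_\kappa s^\kappa T$, then for every initial population
\[\Prob\big(\rho(\bX_t)>C_\kappa s^{-\kappa}\big)\le N^{-2}.\]
\end{lemma}

\subsection{Coupling of two house-of-cards populations}\label{sec:coupling}

We introduce a \emph{marked process}, in which an individual either is marked or carries a trait. Marked individuals die at rate $1$, and the others at rate $\omega$. With probability $1-\eps$ the newborn copies the mark or the trait of a uniformly chosen survivor. Otherwise it is unmarked, with a trait drawn from $\gamma$. This is the process with generator $L$, the mark playing the role of an allele with $V=0$. Let $D_t$ be the number of marked individuals.

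Take two populations, and mark a set of sites containing all those where they differ. At each event of the marked process, use the same dying site, the same parent and the same mutant trait in both populations. In addition, in each population separately, replace a marked site of trait $x$ at rate $V(x)$ by the usual rule, and let it keep its mark. Both populations then have generator $L$, and they agree on all unmarked sites. Hence they differ at no more than $D_t$ sites.

\begin{lemma}\label{lem:mark}
\begin{itemize}
\item[a)] For every initial state, $\E D_t\le2Ne^{-ct/T}$.
\item[b)] If initially one individual is marked and the others have traits $\bw$, then $\E D_t\le C\rho(\bw)^2$ for all $t$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the generator of the marked process. Given $\psi:I\to[0,1]$, let $S$ be the sum of $\psi_i:=\psi(x_i)$ over unmarked individuals. Put $U:=D+S\le N$ and $R:=D/U$, with $R:=0$ if $D=0$. Note that $D\le NR$. The state $D=0$ is absorbing, so we assume $D\ge1$.

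Each event is a death followed by a birth. Let $D',S',U'$ be the values after the death. If $D'=0$, the birth does not change $R$. If $D'\ge1$, a birth without mutation changes $R$ on average by
\[\frac{D'}{(N-1)U'}\Big(\frac{S'}{U'+1}-\sum_j\frac{\psi_j}{U'+\psi_j}\Big)\le0,\]
where $j$ runs over unmarked survivors. A birth with mutation changes it on average by at most $-D'\int\psi\gamma/(2U^2)$. Since $D'\ge D/2$ for at least $N-1$ choices of the dying individual, births contribute to $\mathcal KR$ at most
\begin{equation}\label{births}
-\frac{\eps ND}{8U^2}\int_I\psi\gamma .
\end{equation}

\emph{Case $\eps\ge N^{-1/2}$.} Take $\psi=v/(v+V)$ with $v\le1$. Then $U>1$, $V\psi\le v$ and $\int\psi\gamma\ge c\sqrt v$. Deaths contribute to $\mathcal KR$
\[-\frac{DS}{U(U-1)}+\sum_i\frac{(1+V(x_i))D\psi_i}{U(U-\psi_i)}\le\frac{2D}{U^2}\sum_iV(x_i)\psi_i\le\frac{2vND}{U^2},\]
where we used $U-\psi_i\ge\max(1,U-1)\ge U/2$. Choose $v$ to be a small enough constant times $\eps^2$. With \eqref{births} we get $\mathcal KR\le-c\eps^2ND/U^2\le-c\eps^2R$. Hence $\E D_t\le NR_0e^{-c\eps^2t}$. As $s\le2\eps$, this gives a). In the situation of b),
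\[S_0\ge\frac{N-1}2\,\frac{v}{v+4s^2\rho(\bw)^2}\ge \frac{cN}{\rho(\bw)^2},\]
so that $NR_0\le C\rho(\bw)^2$.

\emph{Case $\eps\le N^{-1/2}$.} Take for $\psi$ the indicator of $\{V\le v\}$. For an integer $k\ge1$ let
\[Q_k:=\prod_{j=0}^{k-1}\frac{S+j}{U+j},\qquad Q_k:=1\ \text{ if }D=0 .\]
Then $Q_1=1-R$ and $R\le1-Q_k\le kR$. A birth without mutation leaves $Q_k$ unchanged on average, as in a P\'olya urn. A birth with mutation cannot decrease it. If $S=0$, deaths cannot decrease it either.

If $S\ge1$, a marked death increases $Q_k$ by $kQ_k/(U-1)$. An unmarked death in $\{V\le v\}$ decreases it by $kDQ_k/((S+k-1)(U-1))$. So deaths contribute to $\mathcal KQ_k$ at least
\begin{equation}\label{deaths}
Q_k\,\frac{kD}{U-1}\,\frac{k-1-vS}{S+k-1}.
\end{equation}

For a), take $v=1/(2N)$. The sum of \eqref{deaths} for $k=1$ and $k=2$ is
\[\frac{DS}{U(U-1)}\Big(-v+\frac{2(1-vS)}{U+1}\Big)\ge0 .\]
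By \eqref{births}, the function $\Psi:=2-Q_1-Q_2\in[2R,3R]$ satisfies $\mathcal K\Psi\le-c\eps N^{-1/2}\Psi$. As $s\le2N^{-1/2}$, this gives a).

For b), take $v=4s^2\rho(\bw)^2$ and $k=\lceil1+vN\rceil\le C\rho(\bw)^2$. Then \eqref{deaths} is nonnegative, so $1-Q_k$ is a supermartingale. Since $U_0\ge N/2$, we obtain $\E D_t\le NkR_0\le2k$.
\end{proof}

Fix a measurable set $A\subset I^n$. Let $F(\bx)$ be the probability that a sample of size $n$ from $\bx$ lies in $A$, and put $G_r:=e^{rL}F$. These functions are symmetric in $\bx$. Changing one entry of $\bx$ changes $F$ by at most $n/N$. Coupling with a population of law $\Pi$, Lemma~\ref{lem:mark} a) gives
\begin{equation}\label{relax}
\sup_\bx|G_r(\bx)-\Pi^n(A)|\le2n\,e^{-cr/T}.
\end{equation}
This proves the last assertion of Theorem~\ref{thm1}. For the first one we may assume that $s$ is small, $n\le1/s$ and $t\ge T$, since otherwise the bound is trivial.

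\subsection{The influence of a deleterious mutant}

For $\bw\in I^{N-1}$ let $q_\bw:=\frac1M\big(\sum_j\delta_{w_j}+\theta\gamma\big)$. Under $L$, this is the law of a newborn when the survivors are $\bw$. For a bounded symmetric function $G$ on $I^N$, define
\[\nabla G(\bw,y):=G(\bw,y)-\int G(\bw,z)\,q_\bw(dz).\]
This compares a newborn of trait $y$ with a typical newborn. Let $L^y$ be the Markov generator on $I^{N-1}$ obtained from $L$ by keeping an individual of trait $y$ alive forever:
\[L^yf(\bw):=\sum_j\omega(w_j)\int\big[f(\bw_{-j},z)-f(\bw)\big]\,q_{(\bw_{-j},y)}(dz).\]
It is applied below to functions symmetric in $\bw$. The next identity is a commutation relation between a generator and a gradient, in the spirit of \cite{BE}.

\begin{lemma}\label{lem:comm}
Let $u:=\nabla G$. Then $\nabla(LG)(\cdot,y)=\big(L^y-V(y)\big)u(\cdot,y)+\mathcal R(\cdot,y)$, where
\[\mathcal R(\bw,y):=\frac{LG(\bw,y)}M+\Big(\frac{\omega(y)+\sum_j\omega(w_j)}M-1\Big)u(\bw,y)+\int V(z)\,u(\bw,z)\,q_\bw(dz).\]
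\end{lemma}

\begin{proof}
Put $H(\bw):=\int G(\bw,z)\,q_\bw(dz)$. Then
\begin{equation}\label{LG}
LG(\bw,y)=-\omega(y)u(\bw,y)+\sum_j\omega(w_j)\big[H(\bw_{-j},y)-G(\bw,y)\big].
\end{equation}
We apply $\nabla$ to both sides. As $\int u(\bw,z)\,q_\bw(dz)=0$, the first term gives
\[-\omega(y)u(\bw,y)+\int V(z)u(\bw,z)\,q_\bw(dz).\]
With $\bv:=\bw_{-j}$, the $j$th bracket gives
\[H(\bv,y)-\int H(\bv,z)\,q_\bw(dz)-u(\bw,y).\]
Now $q_\bw=q_{(\bv,y)}-(\delta_y-\delta_{w_j})/M$. By the symmetry of $G$ we also have $H(\bv,y)=\int G(\bv,z,y)\,q_{(\bv,y)}(dz)$. The last display therefore equals
\[\int u\big((\bv,z),y\big)\,q_{(\bv,y)}(dz)-u(\bw,y)+\frac{H(\bv,y)-G(\bw,y)+u(\bw,y)}M .\]
Multiply by $\omega(w_j)$ and sum over $j$. The first two terms give $L^yu$. By \eqref{LG}, the third gives $\frac1M\big[LG+(\omega(y)+\sum_j\omega(w_j))u\big]$.
\end{proof}

Let $u_r:=\nabla G_r$. The coupling and Lemma~\ref{lem:mark} b) give, for all $r$, $\bw$ and $y$,
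\begin{equation}\label{first}
|u_r(\bw,y)|\le C\frac nN\,\rho(\bw)^2 .
\end{equation}
We now improve this bound on average over $y$. Let $r_0:=C_{1/2}\,s^{1/2}T$, with $C_{1/2}$ from Lemma~\ref{lem:apriori}. Note that $r_0\ge s^{-3/2}$.

\begin{lemma}\label{lem:gain}
For $r\ge2r_0$ and all $\bw$, we have $\displaystyle\int_I|u_r(\bw,y)|\,dy\le C\frac nN\,s^{1/16}\rho(\bw)^3$.
\end{lemma}

\begin{proof}
We first bound $LF$. When $V=0$ and $\eps=0$, the events in which a sampled individual is replaced by a copy of an unsampled one cancel on averaging over the sample. The remaining events contribute at most $n^2/(N-1)\le2ns$. Selection adds at most $n\overline V$, and mutation at most $2n\eps$. Hence $|LF|\le Cn(\overline V+s)\le Cns\rho$.

Lemma~\ref{lem:apriori}, applied to the kernel $\gamma$ with $\kappa=1/2$, then gives $|LG_r|=|e^{rL}LF|\le Cns^{1/2}$ for $r\ge r_0$.

Let $\mathcal R_r$ be the remainder in Lemma~\ref{lem:comm} for $G=G_r$. The coefficient of $u$ in it equals $(1-\eps)(1+\overline V(\bw))-1+\omega(y)/M$, which is $O(s\rho(\bw))$. Also $\int V\,dq_\bw\le Cs\rho(\bw)$. With \eqref{first} we obtain
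\begin{equation}\label{rem}
|\mathcal R_r(\bw,y)|\le C\frac nN\,s^{1/2}\rho(\bw)^3,\qquad r\ge r_0 .
\end{equation}

Next we bound the growth of $\rho$ under $L^y$. We have $\int h\,dq_{(\bw_{-j},y)}\le\overline h(\bw)+C(\eps+1/N)$. Moreover $\sum_j\omega(w_j)(\overline h(\bw)-h(w_j))\le0$, because $\omega$ is an increasing function of $h$. Thus $L^y\rho\le C$. The jumps of $\rho$ are at most $C/(sN)\le C$ in size and their total rate is at most $CN$. The sum of rates times squared jumps is therefore at most $C/(s^2N)\le C$. It follows that $L^y\rho^3\le C\rho^2$, and by Jensen's inequality
\[e^{\tau L^y}\rho^3\le C(1+\tau)^3\rho^3 .\]

By Lemma~\ref{lem:comm}, $\partial_ru_r=(L^y-V(y))u_r+\mathcal R_r$. Apply Duhamel's formula from time $r_0$, with \eqref{first} and \eqref{rem}. Writing $r':=r-r_0\ge1/s$, we get for $y\neq0$
\[|u_r(\bw,y)|\le C\frac nN\rho(\bw)^3\Big(e^{-V(y)r'}(1+r')^3+s^{1/2}\int_0^\infty e^{-V(y)\tau}(1+\tau)^3d\tau\Big)\le C\frac nN\rho(\bw)^3\frac{s^{1/2}}{V(y)^4}.\]
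Together with \eqref{first}, this gives the claim, since $\int_\R\min(1,s^{1/2}y^{-8})\,dy=Cs^{1/16}$.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm1}}

Both $m_{-i}$ and $\gamma$ are probability densities, so
\[(\cL-L)G_r(\bx)=\eps\sum_i\omega(x_i)\int_I\big(m_{-i}(y)-\gamma(y)\big)\,u_r(\bx_{-i},y)\,dy .\]
By \eqref{hyp}, $|m_{-i}-\gamma|\le Cs\rho(\bx_{-i})$, and $\rho(\bx_{-i})\le2\rho(\bx)$. Using \eqref{first}, Lemma~\ref{lem:gain} and $\eps s=1/T$, we get
\begin{equation}\label{err}
|(\cL-L)G_r|\le\frac{Cn}T\,\rho^4\,\big(\mathbf 1_{r\le2r_0}+s^{1/16}\big).
\end{equation}
Lemma~\ref{lem:apriori} with $\kappa=1/400$ shows that, for all $t'\ge T$ and small $s$,
\[\E\rho(\bX_{t'})^4\le Cs^{-1/100}+Cs^{-4}N^{-2}\le Cs^{-1/100}.\]

Let $\tau:=\min(t-T,\,T|\log s|/c)$, with $c$ as in \eqref{relax}. Differentiating $r\mapsto\E G_r(\bX_{t-r})$ gives
\[\mu_t^n(A)-\E G_\tau(\bX_{t-\tau})=\int_0^\tau\E\big[(\cL-L)G_r(\bX_{t-r})\big]\,dr .\]
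By \eqref{err}, the right-hand side is at most
\[Cn\,s^{-1/100}\big(s^{1/2}+s^{1/16}|\log s|\big)\le Cn\,s^{1/20}\]
in absolute value. By \eqref{relax}, $\E G_\tau(\bX_{t-\tau})$ is within $Cn(e^{-ct/T}+s)$ of $\Pi^n(A)$. As $A$ was arbitrary, the theorem follows. \qed

\subsection{Proof of Corollary~\ref{cor1}}

Consider the event that, during the time interval $[0,1]$, the individuals $1,\dots,N$ are replaced in turn by mutants and nothing else happens. By \eqref{hyp}, it shows that the law of $\bX_1$ dominates a positive multiple of Lebesgue measure, uniformly in $\bX_0$. By Doeblin's theorem there is a unique stationary law. Start from it and let $t\to\infty$ in Theorem~\ref{thm1}. \qed

\subsection{Proof of Lemma~\ref{lem:apriori}}\label{sec:apriori}

We confine the population to smaller and smaller windows around the optimum. Constants may now depend on $\kappa$, and $s$ is small, so that $N$ is large.

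\emph{Drift inside a window.} Let $1/N\le v\le\sup V$ and $B:=\{V\le v\}$. Let $N_B$ be the number of individuals in $B$. On $B$ put $\varphi:=\phi(V/v)$, where $\phi:[0,1]\to[0,1]$ is nondecreasing and $1$-Lipschitz. Among the individuals in $B$, let $Y$ be the mean of $\varphi$, let $\Sigma$ be its variance, and let $\mathcal C$ be the covariance of $V$ and $\varphi$. The assumptions on $\phi$ give $0\le v\Sigma\le\mathcal C$. A subscript $-i$ refers to the population $\bx_{-i}$.

Suppose that $N_B\ge N/2$. We have $Y_{-i}-Y=-\mathbf 1_B(x_i)(\varphi(x_i)-Y)/(N_B-1)$, and a birth without mutation does not change $Y$ on average. Hence
\[\cL Y=-\frac{N_B}{N_B-1}\,\mathcal C+\eps\mathcal M,\qquad
\mathcal M:=\sum_i\frac{\omega(x_i)}{N_{B,-i}+1}\int_B\big(\varphi(z)-Y_{-i}\big)\,m_{-i}(z)\,dz .\]
The coefficients in front of the integrals have a sum between $c$ and $C$. In particular $|\mathcal M|\le C\sqrt v$.

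Replacing $x_i$ by $z$ changes $Y$ by at most
\[\frac CN\big(\mathbf 1_B(x_i)|\varphi(x_i)-Y|+\mathbf 1_B(z)|\varphi(z)-Y|\big).\]
So the sum of rates times squared jumps of $Y$ is at most $C(\Sigma+\eps\sqrt v)/N$. Let $\lambda:=c_1Nv$, where $c_1>0$ is small. The jumps of $\lambda Y$ are bounded, and Taylor's formula gives
\begin{equation}\label{drift}
\cL e^{\lambda Y}\le\lambda b\,e^{\lambda Y}\quad\text{on }\{N_B\ge N/2\},\qquad b:=-\tfrac12\mathcal C+\eps\mathcal M+Cc_1\eps\sqrt v\le C\eps,
\end{equation}
where $C$ does not depend on $c_1$.

We use two choices of $\phi$. The first is $\phi(z)=z$, and we call the corresponding mean $Y^{(1)}$. Here
\[\int_B(\varphi-Y_{-i})m_{-i}=(1-Y_{-i})\int_Bm_{-i}-\int_B(1-\varphi)m_{-i}\le\big(C(1-Y_{-i})-c\big)\sqrt v,\]
and $|Y_{-i}-Y|\le C/N$. We can therefore fix $\eta\in(0,1/4)$, then $c_1$, then $c_2\in(0,1)$, all independent of $v$, such that
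\begin{equation}\label{step1}
b\le-a:=-c_2\eps\sqrt v\qquad\text{if }Y^{(1)}\ge1-4\eta .
\end{equation}

The second choice is $\phi(z)=(z-1+2\eta)_+$, with mean $Y^{(2)}$. Suppose that $Y^{(1)}\le1-3\eta$. Then $V-vY^{(1)}\ge\eta v$ wherever $\varphi>0$, so $\mathcal C\ge\eta vY^{(2)}$. Put $\beta:=s^{1-\kappa/2}/\sqrt v$. Then $v\beta\ge s^{-\kappa/2}\eps\sqrt v$, so for small $s$ the covariance dominates the other terms of $b$:
\begin{equation}\label{step2}
b\le-a\qquad\text{if }Y^{(1)}\le1-3\eta\text{ and }Y^{(2)}\ge\eta\beta/2 .
\end{equation}

\emph{From drift to confinement.} Let $\Omega\subset\{N_B\ge N/2\}$ be a set of populations on which $b\le-a$ whenever $Y\ge y$, for some $y\ge0$. Let $y'>y$ and $t'+1/a\le t_*\le C\sqrt N/\eps$. We claim that
\begin{equation}\label{confine}
\Prob\Big(\bX_r\in\Omega\text{ for all }r\in[t',t_*],\ \sup_{r\in[t'+1/a,\,t_*]}Y(\bX_r)>y'\Big)\le CN^2e^{-\lambda(y'-y)} .
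\end{equation}
Indeed, by \eqref{drift}, $W:=e^{\lambda Y}$ satisfies $\cL W\le-\lambda aW+K$ on $\Omega$, where $K:=C\lambda\eps e^{\lambda y}$. Kill the process at its first visit outside $\Omega$ after time $t'$. As $W\le e^\lambda$, the mean of $W$ at time $t'+1/a$ is at most $1+K/(\lambda a)$. After that time, $W(\bX_r)+K(t_*-r)$ is a nonnegative supermartingale. The maximal inequality bounds the probability in \eqref{confine} by $e^{-\lambda y'}(1+K/(\lambda a)+Kt_*)$, which proves the claim.

\emph{Induction on the window.} Let $v_j:=(1-\eta)^j\sup V$, and let $J$ be the last index with $v_J\ge s^{2-2\kappa}$. Then $J\le C|\log s|\le C\log N$. Let $a_j,\beta_j,\lambda_j$ be the quantities above for $v=v_j$. Define
\[\Omega_j:=\big\{\bx:\ \text{for each }i<j,\text{ at most }\beta_iN\text{ individuals have }v_{i+1}<V\le v_i\big\}.\]
Since $\sum_{j<J}\beta_j\le Cs^{\kappa/2}\le1/2$, a population in $\Omega_j$ has at least $N/2$ individuals in $\{V\le v_j\}$. Put $t_j:=\sum_{i<j}2/a_i$ and $t_*:=t_J$. Then $t_*\le Cs^\kappa T\le C\sqrt N/\eps$.

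Let $\mathcal A_j$ be the event that $\bX_r\in\Omega_j$ for all $r\in[t_j,t_*]$. The event $\mathcal A_0$ is certain. For $j<J$, apply \eqref{confine} twice with $v=v_j$.
\begin{itemize}
\item By \eqref{step1}, we may take $Y=Y^{(1)}$, $\Omega=\Omega_j$, $t'=t_j$, $y=1-4\eta$ and $y'=1-3\eta$.
\item By \eqref{step2}, we may take $Y=Y^{(2)}$, $\Omega=\Omega_j\cap\{Y^{(1)}\le1-3\eta\}$, $t'=t_j+1/a_j$, $y=\eta\beta_j/2$ and $y'=\eta\beta_j$.
\end{itemize}
In both cases $\lambda_j(y'-y)\ge cNs^{2-3\kappa/2}\ge cN^{3\kappa/4}$. An individual with $v_{j+1}<V\le v_j$ has $\varphi\ge\eta$ for the second choice of $\phi$. Hence $\Omega_j\cap\{Y^{(2)}\le\eta\beta_j\}\subset\Omega_{j+1}$, and
\[\Prob(\mathcal A_j\setminus\mathcal A_{j+1})\le CN^2\exp(-cN^{3\kappa/4}).\]
Summing over $j$, we find that $\bX_{t_*}\in\Omega_J$ with probability at least $1-N^{-2}$. On $\Omega_J$,
\[\overline h\le\sqrt{v_J}+\sum_{j<J}\beta_j\sqrt{v_j}\le Cs^{1-\kappa}+Js^{1-\kappa/2}\le Cs^{1-\kappa}.\]
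This proves the lemma at time $t_*$, for every initial population. The Markov property at time $t-t_*$ extends it to all $t\ge t_*$. \qed

\section{Proof of Theorem~\ref{thm2} and of its consequences}\label{sec3}

By Theorem~\ref{thm1}, the task is now to analyse $\Pi$. Its allele sizes have the same product structure as the cycle lengths of the random permutations studied in \cite{BZ,EP}, and we use generating functions as those papers do. The gamma law in Lemma~\ref{lem:sizes} c) also appears in \cite[Theorem~1.1]{EP}. The critical law found there is different from ours. Throughout this section $\eps\le1/2$.

\subsection{Preliminary estimates}

For $k\ge1$ let $a_k:=\int_I\omega^{-k}\gamma$, and let $\gamma_k:=\omega^{-k}\gamma/a_k$. The sequence $a_k$ is decreasing. Substitute $x=z/\sqrt k$ and use $(1+cz^2/k)^{-k}\le(1+cz^2)^{-1}$. Dominated convergence gives
\begin{equation}\label{laplace}
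a_k\sim\gamma(0)\sqrt{\pi/k},\qquad\big\|\gamma_k-\mathcal N(0,\tfrac1{2k})\big\|\to0\qquad(k\to\infty).
\end{equation}
For $|z|\le1$ define
\[\mathcal P(z)=\sum_{j\ge0}p_jz^j:=\exp\Big(\theta\sum_{k\ge1}\frac{a_k}k(z^k-1)\Big)=e^{-\theta\Lambda(1-z)},\qquad\Lambda(\zeta):=\int_I\gamma\log\Big(1+\frac\zeta V\Big).\]
The $p_j$ form a probability distribution.

By \eqref{Pi}, a partition of $\{1,\dots,N\}$ into alleles has probability proportional to the product of $\theta(k-1)!\,a_k$ over its blocks, $k$ being the block size. Given the partition, the traits of the blocks are independent, with laws $\gamma_k$. By the exponential formula, the total weight of the partitions of a set of $j$ elements is $j!\,p_j/p_0$. So if $k_1,k_2,\dots$ are the sizes of the alleles in their order of appearance in $x_1,x_2,\dots$, then
\begin{equation}\label{sizes}
\Pi(k_1=j_1,\dots,k_r=j_r)=\frac{p_{N-j_1-\dots-j_r}}{p_N}\prod_{i=1}^r\frac{\theta\,a_{j_i}}{N-j_1-\dots-j_{i-1}}.
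\end{equation}

Let $\operatorname{Re}\zeta\ge0$ and $0<|\zeta|\le2$. Then $|V+\zeta|^2\ge V^2+|\zeta|^2$, and \eqref{hyp} gives
\begin{equation}\label{Lbound}
\operatorname{Re}\Lambda(\zeta)\ge c|\zeta|^{1/2},\qquad|\Lambda^{(j)}(\zeta)|\le C|\zeta|^{1/2-j}\quad(j=1,2,3).
\end{equation}
Substituting $x=|\zeta|^{1/2}z$ and using dominated convergence, we also have, as $\zeta\to0$,
\begin{equation}\label{Lasym}
\Lambda(\zeta)\sim2\pi\gamma(0)\zeta^{1/2},\qquad\Lambda'(\zeta)\sim\pi\gamma(0)\zeta^{-1/2},\qquad\Lambda''(\zeta)\sim-\tfrac\pi2\gamma(0)\zeta^{-3/2}.
\end{equation}

\subsection{Asymptotic behavior of the allele sizes}

\begin{lemma}\label{lem:sizes}
Under $\Pi$ the following hold, where in b) and c) we let $N\to\infty$ and $\eps\to0$.
\begin{itemize}
\item[a)] $\Pi(x_1\ne x_2)=\E[N-k_1]/(N-1)\le C\eps\sqrt N$.
\item[b)] If $\nu\sqrt{2N}\to\ell\in(0,\infty)$, then $(k_1,\dots,k_r)/N\to(P_1,\dots,P_r)$ in law, for every $r$.
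\item[c)] If $\nu\sqrt{2N}\to\infty$, then $2\nu^2(k_1,k_2)\to(\xi_1^2,\xi_2^2)$ in law.
\end{itemize}
\end{lemma}

\begin{proof}
a) With $\zeta=1-z$, \eqref{Lbound} gives
\[|\mathcal P''(z)|\le C\big(\theta^2|\zeta|^{-1}+\theta|\zeta|^{-3/2}\big)e^{-c\theta|\zeta|^{1/2}}\le C\theta|\zeta|^{-3/2}.\]
Cauchy's formula on the circle $|z|=1-1/j$ yields $j(j-1)p_j\le C\theta\sqrt j$ for $j\ge2$. Since $p_1\le\theta$, we have $p_j\le C\theta j^{-3/2}$ for all $j\ge1$.

We may assume that $\theta/\sqrt N$ is small, since otherwise a) is trivial. Then $\sum_{j<N}p_j\ge1/2$. Summing \eqref{sizes} with $r=1$ gives $Np_N=\theta\sum_{j=1}^Na_jp_{N-j}\ge\theta a_N/2$. Therefore
\[\E[N-k_1]\le\sum_{j=1}^{N-1}(N-j)\frac{2a_jp_{N-j}}{a_N}\le C\theta\sqrt N\sum_{j=1}^{N-1}\frac1{\sqrt{j(N-j)}}\le C\theta\sqrt N,\]
and $\theta\le2N\eps$.

b) Let $f_\ell(\alpha):=\ell(2\pi)^{-1/2}\alpha^{-3/2}e^{-\ell^2/(2\alpha)}$ be the density on $(0,\infty)$ with Laplace transform $e^{-\ell\sqrt{2z}}$. Fourier inversion gives
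\[Np_j=\frac1{2\pi}\int_{-\pi N}^{\pi N}e^{-\theta\Lambda(1-e^{i\tau/N})}\,e^{-i\tau j/N}\,d\tau .\]
As $\theta\sim N\eps$, the first factor tends to $e^{-\ell\sqrt{-2i\tau}}$ by \eqref{Lasym}. It is bounded by $e^{-c\ell|\tau|^{1/2}}$ by \eqref{Lbound}. Hence $Np_j\to f_\ell(\alpha)$ whenever $j/N\to\alpha>0$.

Put $R_i:=1-\alpha_1-\dots-\alpha_i$, with $R_0:=1$. By \eqref{laplace}, if $j_i/N\to\alpha_i>0$ and $R_r>0$, then $N^r$ times \eqref{sizes} tends to
\begin{equation}\label{density}
\frac{f_\ell(R_r)}{f_\ell(1)}\prod_{i=1}^r\frac{\ell}{\sqrt{2\pi\alpha_i}\;R_{i-1}}.
\end{equation}
The change of variables $\xi_i^2=\ell^2/R_i-\ell^2/R_{i-1}$ shows that this is the probability density of $(P_1,\dots,P_r)$. This proves b).

c) Choose $z_0=1-\zeta_0\in(0,1)$ with $\theta z_0\Lambda'(\zeta_0)=N$. Then $\hat p_j:=p_jz_0^j/\mathcal P(z_0)$ is a distribution with mean $N$. Since $\theta/N\to0$, we have $\zeta_0\to0$, and \eqref{Lasym} gives $\zeta_0\sim\nu^2$. The variance $\sigma^2$ of $\hat p$ is of order $\theta\zeta_0^{-3/2}$, that is of order $N/\nu^2$. In particular $\sigma\zeta_0\to\infty$.

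Let $\chi$ be the characteristic function of $\hat p$. By \eqref{Lbound}, the third derivative of $\log\chi$ is $O(\theta\zeta_0^{-5/2})=o(\sigma^3)$. So $\hat p$, centred and divided by $\sigma$, tends to a standard Gaussian. Moreover
\[-\log|\chi(\tau)|=\frac\theta2\int_I\gamma\log\Big(1+\frac{2\omega z_0(1-\cos\tau)}{(V+\zeta_0)^2}\Big).\]
Restrict the integral to $\{V\le\max(\zeta_0,|\tau|)\}$. This gives the lower bound $c\sigma^2\tau^2$ if $|\tau|\le\zeta_0$, and $c\theta|\tau|^{1/2}\ge c|\sigma\tau|^{1/2}$ if $\zeta_0\le|\tau|\le\pi$. Fourier inversion and dominated convergence now show that $\sigma\hat p_{N-j}\to(2\pi)^{-1/2}$ whenever $j=o(\sigma)$.

For $j=O(\nu^{-2})$ we deduce that $p_{N-j}/p_N\sim z_0^j\sim e^{-\nu^2j}$. By \eqref{laplace} and \eqref{sizes},
\[\Pi(k_1=j_1,k_2=j_2)\sim\prod_{i=1}^2\frac{\nu\,e^{-\nu^2j_i}}{\sqrt{\pi j_i}},\]
uniformly for $\nu^2j_1$ and $\nu^2j_2$ in compact subsets of $(0,\infty)$. As $e^{-z}/\sqrt{\pi z}$ is the density of $\xi_1^2/2$, this proves c).
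\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm2}}

By Theorem~\ref{thm1}, $\|\mu_t^n-\Pi^n\|\to0$ for every fixed $n$. Passing to subsequences, we may assume throughout that $\nu\sqrt{2N}\to\ell\in[0,\infty]$.

Define a random number $k_*$ by
\[\frac1{2k_*}=\frac1{2N}+\frac{\nu^2}{\xi_1^2}.\]
A centred Gaussian with random variance $\nu^2/\xi_1^2$ has the Cauchy law of width $\nu$. Hence $\Phi_{N,\eps}(x)\,dx=\E\,\mathcal N(0,\frac1{2k_*})$, while $\Pi^1=\E\gamma_{k_1}$.

We have $k_*/N=\xi_1^2/(\xi_1^2+2N\nu^2)$. In each of the three cases, Lemma~\ref{lem:sizes} then shows that $s^2k_1$ and $s^2k_*$ converge in law to the same variable with values in $(0,\infty)$. They can thus be coupled so that $k_1/k_*\to1$ and $k_1\to\infty$ in probability. By \eqref{laplace}, $\|\Pi^1-\Phi_{N,\eps}(x)\,dx\|\to0$. This proves the first assertion.

(i) By Lemma~\ref{lem:sizes} a), two sampled individuals have the same trait with probability tending to $1$. So the largest allele frequency tends to $1$ in probability. The trait of this allele has the same limit law as a sampled trait, which is given by the first assertion.

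(ii) Under $\Pi$, Lemma~\ref{lem:sizes} b) and \eqref{laplace} show that the frequencies and rescaled traits of the first $r$ alleles converge in law to $(P_j,\xi_j'/\sqrt{P_j})_{j\le r}$. Since $\sum_jP_j=1$, the remaining mass is negligible as $r\to\infty$. This gives (ii) under $\Pi$.

To transfer it to $\bX_t$, consider the sums of the $k$th powers of the allele frequencies, for $k\ge2$, and the integrals of continuous functions on $[-\infty,\infty]$ against the rescaled empirical measure. A fixed polynomial in these quantities is, up to $O(1/N)$, the average of a bounded function over samples of fixed size. Its expectation therefore has the same limit for $\bX_t$ as under $\Pi$. By the Stone--Weierstrass theorem, these polynomials determine convergence in law on the compact space formed by a ranked sequence of sum at most $1$ (with the product topology) and a probability measure on $[-\infty,\infty]$. The limit frequencies sum to $1$ and $\Xi_\ell$ is carried by $\R$, so the convergence holds in the stated topologies.

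(iii) By Lemma~\ref{lem:sizes} c), $k_1/N\to0$. So, with probability tending to $1$, $x_1$ and $x_2$ belong to the first and second alleles. By \eqref{laplace}, $(x_1,x_2)/\nu$ converges in law under $\Pi$ to $(\xi_1'/|\xi_1|,\xi_2'/|\xi_2|)$, a pair of independent standard Cauchy variables. The same holds under $\mu_t^2$. For bounded continuous $f$, the mean of $\frac1N\sum_if(X_i/\nu)$ thus tends to the Cauchy average of $f$, and its variance tends to $0$. \qed

\subsection{Proof of Corollary~\ref{cor2}}

The $P_j$ are the limit frequencies in order of appearance. The limiting probability of the partition is therefore
\[\E\Big[\prod_{j=1}^rP_j^{n_j-1}\prod_{j=1}^{r-1}(1-P_1-\dots-P_j)\Big].\]
By \eqref{density}, it equals
\[\Big(\frac\ell{\sqrt{2\pi}}\Big)^r\int\frac{f_\ell(1-\alpha_1-\dots-\alpha_r)}{f_\ell(1)}\prod_{j=1}^r\alpha_j^{n_j-3/2}\,d\alpha_j,\]
the integral being over $\alpha_j>0$ with $\sum\alpha_j<1$. Dirichlet's formula reduces this to the stated integral over $\alpha=\sum\alpha_j$. Finally, two individuals differ with limiting probability
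\[1-\E P_1=\E\frac{\ell^2}{\ell^2+\xi_1^2}=\ell\,e^{\ell^2/2}\int_\ell^\infty e^{-z^2/2}\,dz .\]
This proves the corollary. \qed

\subsection{Proof of Proposition~\ref{prop:sharp}}

Let $D_t$ be as in Subsection~\ref{sec:coupling}, with all individuals initially marked. Then $\mu_t^1(\{0\})=\E D_t/N$, whereas $\Pi^1$ has no atom. It suffices to bound $\E D_t$ from below.

Let $\bX'_t$ be the process with generator $L$ started from $\Pi$, coupled to this marked process. Its unmarked sites carry traits created after time $0$. So at most $D_t$ of its individuals at time $t$ have a trait that was present at time $0$.

Let $g_y(\bx)$ be the minimum of $s^{-2}$ and the number of individuals of trait $y$, and put $F_\tau:=\sum_yg_ye^{i\tau y}$ for $\tau\in\R$. A replacement changes $F_\tau$ by at most $2$, and only if the trait changes. By Lemma~\ref{lem:sizes} a), in $L^2(\Pi)$,
\[\langle F_\tau,-LF_\tau\rangle\le CN\big(\eps+\Pi(x_1\ne x_2)\big)\le CN\min(1,\eps\sqrt N)\le CN\eps/s .\]
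As $L$ is self-adjoint and nonpositive, $\langle F_\tau,e^{tL}F_\tau\rangle\ge\langle F_\tau,F_\tau\rangle-CtN\eps/s$. Average this over $\tau\in[0,K]$ and let $K\to\infty$. The terms involving two different traits vanish, and we obtain
\[s^{-2}\,\E D_t\ge\E\sum_yg_y(\bX_0')\,g_y(\bX_t')\ge\E\sum_yg_y(\bX_0')^2-CtN\eps/s .\]
The first term on the right equals $N\,\E[\min(k_1,s^{-2})^2/k_1]$. By Lemma~\ref{lem:sizes}, $s^2k_1$ is tight in $(0,\infty)$ as $s\to0$, so this term is at least $cNs^{-2}$. Hence $\E D_t/N\ge c-Ct/T$. \qed

\end{document}
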